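\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}
\newtheorem{prp}{Proposition}

\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\sor}{sor}
\DeclareMathOperator{\mb}{nmin}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}

\title{The sorting index of a finite reflection group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In types A and B, the joint distribution of Petersen's sorting index and reflection length is a product over the exponents. We extend the sorting index to all finite Coxeter groups by a type-independent definition, and we give a case-free proof of the product formula. The same proof covers complex reflection groups and the Bruhat intervals of smooth Schubert varieties. In type D the construction gives a new statistic, which is computed by selection sort.
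\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a finite Coxeter group with exponents $e_1,\ldots,e_n$. Two classical formulas, due to Solomon and to Shephard and Todd, count its elements by length $\ell$ and by reflection length $\ell'$:
\[ \sum_{w\in W} q^{\ell(w)}=\prod_{i=1}^n(1+q+\cdots+q^{e_i}), \qquad \sum_{w\in W} t^{\ell'(w)}=\prod_{i=1}^n(1+e_it).\]
Petersen \cite{P} studied their common refinement
\[ W(q,t):=\prod_{i=1}^n(1+tq+\cdots+tq^{e_i}).\]
In types A and B he found statistics $h$ and $m$ with
\begin{equation}\label{eq:goal}
\sum_{w\in W}q^{h(w)}t^{\ell'(w)}=W(q,t)=\sum_{w\in W}q^{\ell(w)}t^{m(w)}.
\end{equation}
His $h$ is the \emph{sorting index}, the total distance that the letters travel during selection sort. He asked for type-independent descriptions of $h$ and $m$. Later work refined his theorems and carried them to Ferrers boards and colored permutations \cite{CGG,ELW,Po}. In type D, however, these papers replace $\ell'$ by another statistic and $W(q,t)$ by another polynomial, and they do not treat the exceptional types.

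We answer the question for $h$. Each element $w$ determines a point that moves with a parameter. Up to a shift, $h(w)$ is the least degree of a polynomial that, in the limit, separates this point from the points of earlier elements. The definition mentions neither the type nor the exponents. Our main result, Theorem \ref{thm:main}, gives the first equality in \eqref{eq:goal} for every finite Coxeter group. It also applies to every finite complex reflection group, and to every Bruhat interval $[1,w]$ in a Weyl group whose Schubert variety is smooth. In types A and B the statistic $h$ equals the sorting index, and in every Weyl group it sends a reflection to the height of its root.

Section \ref{sec:AB} recalls selection sort. In Section \ref{sec:D} we obtain both equalities of \eqref{eq:goal} in type D by elementary means. We also show there that $h$ cannot in general be a sum of heights, as it is in types A and B. Section \ref{sec:W} contains the general definition and the main theorem, and Section \ref{sec:comp} identifies $h$ with the combinatorial statistics. Section \ref{sec:rem} discusses related work and what remains open, notably a type-independent description of $m$.

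We write $[n]_q=1+q+\cdots+q^{n-1}$, so that $[0]_q=0$ and $W(q,t)=\prod_i(1+tq[e_i]_q)$. A statistic is \emph{Mahonian} if it is distributed like $\ell$, and \emph{Stirling} if it is distributed like $\ell'$. For a linear map $w$, let $\Fix(w)$ and $\Mov(w)$ be the kernel and image of $1-w$. We use \cite{BB,H} for background, along with the following facts about finite Coxeter groups (\cite[Lemmas 2 and 3]{C} and their proofs). First, $\ell'(w)=\dim\Mov(w)$. Second, a product of reflections is shortest exactly when their roots are linearly independent, and these roots then span $\Mov(w)$. Third, if the root of a reflection $\tau$ lies in $\Mov(w)$, then $\ell'(\tau w)=\ell'(w)-1$.

\section{Types A and B}\label{sec:AB}

We write a signed permutation $w\in B_n$ as the word $w_1\cdots w_n$, with $\bar i=-i$. The subgroups $S_n$ and $D_n$ consist of the words with no bars and with an even number of bars. All three groups act on $\CC^n$ by $w\ee_i=\ee_{w(i)}$, where $\ee_{\bar i}=-\ee_i$. For $\bar j\le i<j$ with $i\neq0$, let $t_{ij}$ be the reflection with root $\ee_j-\ee_i$, and put $t_{jj}=1$.

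Selection sort starts from $w^{(n)}=w$. For $j=n,\ldots,1$, it finds the position $i_j=i_j(w)$, possibly negative, with $w^{(j)}(i_j)=j$. It then sets $r_j=t_{i_jj}$ and $w^{(j-1)}=w^{(j)}r_j\in B_{j-1}$. Thus $w=r_1\cdots r_n$. If $r_j\ne1$, the last nonzero coordinate of its root is the $j$th. These roots are therefore independent, and
\begin{equation}\label{eq:refl}
\ell'(w)=\dim\Mov(w)=|\{j: i_j\ne j\}|.
\end{equation}
Since $\Mov(w)$ does not depend on the ambient group, \eqref{eq:refl} holds in $S_n$, $B_n$ and $D_n$ alike.

List the possible values of $i_j$ as
\begin{equation}\label{eq:list}
j,\ j-1,\ \ldots,\ 1,\ \bar1,\ \bar 2,\ \ldots,\ \bar j,
\end{equation}
and let the \emph{cost} of step $j$ be the number of entries before $i_j$. The total cost is Petersen's sorting index, denoted $\sor$ on $S_n$ and $\sor_B$ on $B_n$. He proved \cite{P} that
\begin{equation}\label{eq:pet}
\begin{aligned}
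\sum_{w\in S_n}q^{\sor(w)}t^{\ell'(w)}&=\prod_{i=1}^n(1+tq[i-1]_q),\\
\sum_{w\in B_n}q^{\sor_B(w)}t^{\ell'(w)}&=\prod_{i=1}^n(1+tq[2i-1]_q)=:B_n(q,t).
\end{aligned}
\end{equation}

The lists also define a total order, which we call the \emph{sorting order}. Given $u\neq w$, take the largest $j$ with $i_j(u)\ne i_j(w)$, and put $u\prec w$ if $i_j(u)$ is listed before $i_j(w)$.

\section{Type D}\label{sec:D}

The exponents of $D_n$ are $1,3,\ldots,2n-3$ and $n-1$, so the polynomial we want is
\[ D_n(q,t):=(1+tq[n-1]_q)\,B_{n-1}(q,t).\]

\subsection{Mahonian statistics}

In types A and B, the sorting index is the sum of the heights of the roots in a shortest reflection factorization. No rule of this kind works in type D.

\begin{prp}\label{prp:no}
Choose any shortest reflection factorization of each $w\in D_4$, and let $s(w)$ be the sum of the heights of its roots. Then $\sum_w q^{s(w)}t^{\ell'(w)}\ne D_4(q,t)$.
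\end{prp}

\begin{proof}
The positive roots fall into three orthogonal bases,
\[ \{\ee_2\pm\ee_1,\ \ee_4\pm\ee_3\},\quad \{\ee_3\pm\ee_1,\ \ee_4\pm\ee_2\},\quad \{\ee_4\pm\ee_1,\ \ee_3\pm\ee_2\},\]
whose multisets of heights are $\{1,1,1,5\}$, $\{2,2,2,4\}$ and $\{1,3,3,3\}$. So nine orthogonal pairs have total height $6$. The plane spanned by such a pair contains no other positive root. Hence the nine products are distinct, and each has only one shortest factorization up to order. But the coefficient of $q^6t^2$ in $(1+tq)(1+tq[3]_q)^2(1+tq[5]_q)$ is $8$.
\end{proof}

Instead we run the type B algorithm and let the costs depend on a parity. Call step $j$ \emph{even} or \emph{odd} according to the number of bars in $w^{(j)}$. An even step uses the list \eqref{eq:list}. An odd step uses
\[ j,\ j-1,\ \ldots,\ 1,\ \bar j,\ \bar1,\ \ldots,\ \overline{j-1}.\]
The cost is the number of entries before $i_j$, reduced by one if $i_j<0$. See Table \ref{tab:cost}. Let $\sor^*_D(w)$ be the total cost. These lists define a sorting order on $D_n$ as before, since for $w\in D_n$ the parity of step $j$ is determined by $i_{j+1},\ldots,i_n$.

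\begin{table}[ht]
\begin{tabular}{c|c|c|c}
 & $i_j=a>0$ & $i_j=\bar a$, $0<a<j$ & $i_j=\bar j$\\ \hline
even step & $j-a$ & $j+a-2$ & $2j-2$\\
odd step & $j-a$ & $j+a-1$ & $j-1$
\end{tabular}
\medskip
\caption{The cost of step $j$ in type D.}\label{tab:cost}
\end{table}

For example, $w=2\bar31\bar4$ is sorted by
\[ 2\bar31\bar4\xrightarrow{(\bar44)}2\bar314\xrightarrow{(\bar23)}2\bar134\xrightarrow{(12)}\bar1234\xrightarrow{(\bar11)}1234.\]
Only the first step is even, so $\sor_D^*(w)=6+4+1+0=11$, and $\ell'(w)=4$. The type D index of \cite{P} takes the value $10$ on this element.

\subsection{Stirling statistics}

Given $w\in D_n$ and $j\ge2$, erase the letters of absolute value greater than $j$. Put $c_j=a$ if the $a$th remaining letter is $j$, and $c_j=\bar a$ if it is $\bar j$. Every sequence $(c_2,\ldots,c_n)$ with $1\le|c_j|\le j$ comes from exactly one $w\in D_n$. The length of $w$ is
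\[ \inv_D(w)=|\{a<b: w_a>w_b\}|+|\{a<b:w_a+w_b<0\}|.\]
The pairs of letters whose larger absolute value is $j$ contribute $j-a$ to this sum if $c_j=a>0$, and $j+a-2$ if $c_j=\bar a$.

Call $j$ \emph{special} if $c_j\in\{\bar1,\bar j\}$. Let $\delta(w)=1$ if there is a special $j$ and the smallest one has $c_j=\bar j$, and let $\delta(w)=0$ otherwise. Define
\[ \mb^*_D(w)=|\{j\ge2:c_j\ne j\}|+\delta(w).\]
The first summand is the statistic $\mb_D$ of \cite{CGG}. For $w=2\bar31\bar4$ we have $(c_2,c_3,c_4)=(1,\bar2,\bar4)$, so $\inv_D(w)=10$ and $\mb_D^*(w)=4$.

\subsection{Factorizations of the diagonal sum}

Petersen notes that $\sum_{w\in D_4}w$ has no well-behaved factorization with $e_i+1$ terms in the $i$th factor. We use $2\times2$ matrices over $\mathbb{Z}[B_n]$ instead. Let $\Phi_j=1+\sum_{0<|i|<j}t_{ij}$.

\begin{prp}\label{prp:matrix}
For $n\ge1$,
\[ \begin{pmatrix}1&0\end{pmatrix}
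\begin{pmatrix}\Phi_1&t_{\bar11}\\ t_{\bar11}&\Phi_1\end{pmatrix}\cdots
\begin{pmatrix}\Phi_n&t_{\bar nn}\\ t_{\bar nn}&\Phi_n\end{pmatrix}
=\Bigl(\ \sum_{w\in D_n}w\quad \sum_{w\in B_n\setminus D_n}w\ \Bigr).\]
\end{prp}

\begin{proof}
Each $w\in B_n$ is uniquely $w^{(n-1)}r_n$. The factor $r_n$ changes the parity of the number of bars exactly when $r_n=t_{\bar nn}$. Now use induction.
\end{proof}

\begin{cor}\label{cor:D}
For $n\ge1$,
\[ \sum_{w\in D_n}q^{\sor^*_D(w)}t^{\ell'(w)}=D_n(q,t)=\sum_{w\in D_n}q^{\inv_D(w)}t^{\mb^*_D(w)}.\]
In particular, $\sor_D^*$ is Mahonian and $\mb_D^*$ is Stirling.
\end{cor}

\begin{proof}
For $n\ge2$ put $\beta=B_{n-2}(q,t)$ and
\[ \lambda=1+tq[2n-3]_q=1+tq[n-2]_q+tq^{n-1}[n-1]_q,\]
so that $\beta\lambda=B_{n-1}(q,t)$.

The definition of $\sor_D^*$ makes sense on all of $B_n$. Let $a_n$ and $b_n$ be the generating functions of $(\sor^*_D,\ell')$ over $D_n$ and over $B_n\setminus D_n$. We claim that $a_n=D_n(q,t)$ and $b_n=t[n]_qB_{n-1}(q,t)$. Certainly $a_1=1$ and $b_1=t$. By Proposition \ref{prp:matrix}, Table \ref{tab:cost}, \eqref{eq:refl} and induction,
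\begin{align*}
a_n&=(\lambda+tq^{n-1})a_{n-1}+tq^{2n-2}b_{n-1}=\lambda a_{n-1}+tq^{n-1}\beta\lambda,\\
b_n&=(\lambda+tq^{2n-2})b_{n-1}+tq^{n-1}a_{n-1}=\lambda b_{n-1}+tq^{n-1}\beta\lambda.
\end{align*}
These equal $(1+tq[n-1]_q)\beta\lambda$ and $t[n]_q\beta\lambda$, as claimed.

Now let $m_n$ be the generating function of $(\inv_D,\mb^*_D)$, so that $m_1=1$. The nonspecial values of $c_n$ have total weight $\lambda$. Likewise the sequences $(c_2,\ldots,c_{n-1})$ with no special index have total weight $\beta$. By induction the remaining sequences have total weight $tq[n-2]_q\beta$. Hence
\begin{align*}
m_n&=\lambda m_{n-1}+\beta(tq^{n-1}+t^2q^{2n-2})+tq[n-2]_q\beta(tq^{n-1}+tq^{2n-2})\\
&=\lambda m_{n-1}+tq^{n-1}\beta\lambda,
\end{align*}
and so $m_n=a_n$.
\end{proof}

\section{Finite Coxeter groups}\label{sec:W}

Let $W$ be a finite group generated by real or complex reflections of $V=\CC^n$. We allow nonzero fixed vectors, and hence exponents equal to $0$. From now on $\ell'(w)$ means $\dim\Mov(w)$, which is reflection length when $W$ is a Coxeter group. A \emph{flat} is the fixed space $X$ of a subgroup of $W$. Its orthogonal complement $X^\perp$, for an invariant Hermitian form, is the sum of the spaces $\Mov(w)$ over that subgroup.

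\subsection{Graphs of group elements}

Write $(p,v)$ for a point of $V\times V$, and let
\[ \Gamma_w=\{(p,\,p-wp):p\in V\}.\]
This is the graph of $w$, in coordinates for which $\Gamma_1$ is $\{v=0\}$. Let $\Omega\subseteq W$ contain the identity. We call $\Omega$ a \emph{complete intersection with exponents $e_1,\ldots,e_n$} if the ideal of all polynomials vanishing on $\bigcup_{w\in\Omega}\Gamma_w$ is generated by homogeneous $g_1,\ldots,g_n$ of degrees $e_1+1,\ldots,e_n+1$. B\'ezout's theorem then gives $|\Omega|=\prod_i(e_i+1)$.

\begin{prp}\label{prp:ci}
\begin{itemize}
\item[(a)] The set $W$ is a complete intersection with its usual exponents.
\item[(b)] If $W$ is a Weyl group and the Schubert variety $X_w$ is smooth, then the Bruhat interval $[1,w]$ is a complete intersection. Its exponents are given by $\sum_{u\le w}q^{\ell(u)}=\prod_i[e_i+1]_q$.
\end{itemize}
\end{prp}

\begin{proof}
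(a) Let $f_1,\ldots,f_n$ be basic invariants, and put $g_i=f_i(p)-f_i(p-v)$. Invariants separate orbits, so the zero set of the $g_i$ is $\bigcup_w\Gamma_w$. It has codimension $n$, so the ideal $(g_1,\ldots,g_n)$ has no embedded primes. The Jacobian $\det(\partial g_i/\partial v_j)$ does not vanish identically on any $\Gamma_w$. Hence the ideal is radical.

(b) We use two known facts. First, the coordinate ring of $\bigcup_{u\le w}\Gamma_u$ is the torus-equivariant cohomology ring of $X_w$ (see \cite{GM}). It is free over the polynomial ring in $n$ of its linear forms, and its quotient by these forms is $H^*(X_w;\CC)$. Second, $H^*(X_w;\CC)$ is a graded complete intersection when $X_w$ is smooth (\cite{AC}; see also \cite{BC}).

The latter property does not depend on the presentation. So, modulo the $n$ linear forms, our ideal has $n$ homogeneous generators. By freeness and Nakayama's lemma, they lift to generators of the ideal itself. Their degrees can be read from the Hilbert series $\sum_{u\le w}q^{\ell(u)}$ of $H^*(X_w;\CC)$.
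\end{proof}

Fix a complete intersection $\Omega$. Since $g_i$ vanishes on $\Gamma_1$, we have
\[ g_i=\sigma_i+(\text{terms of degree at least $2$ in }v),\]
where $\sigma_i$ has bidegree $(e_i,1)$ in $(p,v)$.

\begin{prp}\label{prp:zeros}
Every common zero of $\sigma_1,\ldots,\sigma_n$ lies in $X\times X^\perp$ for some flat $X$.
\end{prp}

\begin{proof}
Let $(p_0,v_0)$ be a common zero, and let $X$ be the fixed space of the stabilizer of $p_0$. Choose a polynomial $f$ with $f(p_0,0)\ne0$ that vanishes on each $\Gamma_w$ with $wp_0\ne p_0$. If a linear form $\xi$ vanishes on $X^\perp$, then $\xi(v)$ vanishes on all the other $\Gamma_w$. Thus $f(p,v)\xi(v)\in(g_1,\ldots,g_n)$. Taking the part linear in $v$ gives $f(p,0)\xi(v)\in(\sigma_1,\ldots,\sigma_n)$, and so $\xi(v_0)=0$.
\end{proof}

\subsection{The statistic}\label{sec:def}

Fix a total order $\prec$ on $\Omega$. We define $h$ separately on each set $\Omega_k=\{w\in\Omega:\ell'(w)=k\}$.

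Let $Y\subseteq V$ be an affine subspace with direction $\vec Y$. We say $Y$ is in \emph{general position} if the following holds for each $E$ of the form $X$, $X^\perp$ or $(1-w)X$, with $X$ a flat and $w\in W$:
\[ \vec Y\cap E=0\ \text{ if }\dim Y+\dim E\le n,\qquad Y\cap E=\emptyset\ \text{ if }\dim Y+\dim E<n.\]
Choose $L$ of dimension $k$ and $U$ of dimension $n-k$, both in general position.

Let $w\in\Omega_k$. Then $U$ meets $\Mov(w)$ in a single point $v_w$, and $1-w$ maps $L$ bijectively onto $\Mov(w)$. So the equation
\[ (1-w)\,p_w(\eps)=\eps v_w\]
defines a point $p_w(\eps)\in L$, which is an affine function of $\eps$. For $\Theta\subseteq\Omega_k$, let $J(\Theta)$ be the limit as $\eps\to0$ of the ideal of the points $(p_w(\eps),v_w)$, $w\in\Theta$. Precisely, $J(\Theta)\subseteq\CC[L\times U]$ consists of the polynomials $F(p,v,0)$, where $F\in\CC[L\times U][\eps]$ satisfies
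\[ F(p_w(\eps),v_w,\eps)=0\quad\text{for all $\eps$ and all }w\in\Theta.\]
We write $J_{\prec w}$ and $J_{\preceq w}$ for the ideals of $\{u\in\Omega_k:u\prec w\}$ and $\{u\in\Omega_k:u\preceq w\}$.

Let $\mathcal P_j$ be the space of polynomials on $L\times U$ of degree at most $j$ in $p$ and at most $k$ in $v$. The \emph{sorting index} of $w\in\Omega_k$ is
\begin{equation}\label{eq:def}
h(w)=k+\min\{j:\ \mathcal P_j\cap J_{\prec w}\not\subseteq J_{\preceq w}\}.
\end{equation}
We will see that the minimum exists.

For example, let $k=n$, so that $L=V$ and $U$ is a point $x$. Then $J(\Theta)$ is spanned by the top-degree forms of the polynomials vanishing at the points $(1-u)^{-1}x$, $u\in\Theta$. So $h(w)-n$ is the least degree of a polynomial that vanishes at $(1-u)^{-1}x$ for all earlier $u\in\Omega_n$, but not at $(1-w)^{-1}x$. In the dihedral group of order $2d$, with $x$ real, these points lie on the perpendicular bisector of $0$ and $x$. The nontrivial rotations therefore have indices $2,3,\ldots,d$.

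Our theorem holds for all choices of $L$, $U$ and $\prec$, but there are standard ones. For $L$ and $U$, take base points and spanning vectors whose coordinates are algebraically independent over the field generated by the matrix entries of $W$. Such subspaces are in general position. Any two such choices differ by an automorphism of $\CC$ over that field, so they give the same $h$.

For $\prec$, suppose $W$ is a Coxeter group with numbered simple roots. Order the positive roots by the coefficient of the last simple root, then by that of the next to last, and so on. Given $w\ne1$, let $\tau_1$ be the reflection in the first positive root lying in $\Mov(w)$, and repeat with $\tau_1w$. This sorts $w$ and gives $w=\tau_1\cdots\tau_k$ with $k=\ell'(w)$; compare \cite{BG}. The \emph{standard order} compares the words $(\tau_k,\ldots,\tau_1)$ lexicographically, with a proper prefix coming first.

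\subsection{The distribution}

The product formula comes from the following calculation. We keep $k$, $L$ and $U$ as above.

\begin{prp}\label{prp:hilb}
Let $\sigma_1,\ldots,\sigma_n$ be any forms on $V\times V$ of bidegrees $(e_i,1)$ that satisfy the conclusion of Proposition \ref{prp:zeros}. Let $Q=\CC[L\times U]/(\sigma_1,\ldots,\sigma_n)$, and let $Q_j$ be the image of $\mathcal P_j$ in $Q$, with $Q_{-1}=0$. Then $Q_j=Q$ for large $j$, and
\[ \sum_{j\ge0}\dim(Q_j/Q_{j-1})\,q^j=\sum_{|K|=k}\ \prod_{i\in K}[e_i]_q,\]
where $K$ runs over subsets of $\{1,\ldots,n\}$.
\end{prp}

\begin{proof}
Let $\hat L$ and $\hat U$ be the spans of $L\times\{1\}$ and $U\times\{1\}$ in $V\oplus\CC$, with coordinate rings $S$ and $S'$. Pull the $\sigma_i$ back along the projections to $V$. They cut out a subscheme $Z$ of
\[ \PP(\hat L)\times\PP(\hat U)=\PP^k\times\PP^{n-k}.\]
A point of $Z$ is represented by vectors projecting into $X\times X^\perp$ for some flat $X$. General position of $L$ forces $\operatorname{codim}X\le k$, and general position of $U$ forces $\operatorname{codim}X\ge k$. The point is then the unique point of $(L\cap X)\times(U\cap X^\perp)$. Thus $Z$ is finite and lies in the chart $L\times U$, and its coordinate ring is $Q$. In particular, the Koszul complex of sheaves on $\sigma_1,\ldots,\sigma_n$ resolves $\mathcal O_Z$.

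Twist this resolution by $\mathcal O(0,k)$. Its $a$th term becomes
\[ \bigoplus_{|K|=a}\mathcal O(-e_K,\,k-a),\qquad e_K=\sum_{i\in K}e_i.\]
Since $k-a\ge-(n-k)$, the sheaf $\mathcal O(k-a)$ on $\PP^{n-k}$ has no higher cohomology. For $k<a\le n$ it has no sections either. So the resolution stays exact when pushed forward to $\PP^k$. There it is the sheafification of a complex of graded free $S$-modules
\[ 0\to C_k\to\cdots\to C_1\to C_0,\qquad C_a=\bigoplus_{|K|=a}S(-e_K)\otimes S'_{k-a}.\]
It follows that the higher homology of $C_\bullet$ has finite length.

The acyclicity lemma of Peskine and Szpiro \cite[Lemma 20.11]{E} implies that a free complex of length at most $\operatorname{depth}S$, whose higher homology has finite length, has no higher homology. Here $\operatorname{depth}S=k+1$. So $C_\bullet$ resolves $M=\operatorname{coker}(C_1\to C_0)$, and by the Auslander--Buchsbaum formula $M$ is zero or has positive depth. Hence the natural map
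\[ M_j\to H^0(\mathcal O_Z(j,k))\cong Q\]
is injective for every $j$. It is bijective for large $j$. Its image is $Q_j$, because dehomogenizing identifies $S_j\otimes S'_k$ with $\mathcal P_j$.

Finally, $\dim S'_{k-a}=\binom{n-a}{k-a}$ is the number of $k$-subsets containing a given $a$-subset. Therefore
\[ (1-q)^{k+1}\sum_j\dim(Q_j)\,q^j=\sum_{|K|\le k}(-1)^{|K|}\binom{n-|K|}{k-|K|}q^{e_K}=\sum_{|K|=k}\ \prod_{i\in K}(1-q^{e_i}).\]
Dividing by $(1-q)^k$ completes the proof.
\end{proof}

\begin{thm}\label{thm:main}
Let $\Omega\subseteq W$ be a complete intersection with exponents $e_1,\ldots,e_n$. For every total order on $\Omega$, and all choices of $L$ and $U$ in general position,
\[ \sum_{w\in\Omega}q^{h(w)}t^{\ell'(w)}=\prod_{i=1}^n(1+tq[e_i]_q).\]
\end{thm}

\begin{proof}
We first check that the moving points are distinct. Suppose $u,w\in\Omega_k$ have $v_u=v_w$ and $p_u(\eps)=p_w(\eps)$ for all $\eps$. The flat $\Fix(u)\cap\Fix(w)$ meets $L$ at $p_w(0)$, so it has codimension at most $k$. Thus $\Fix(u)=\Fix(w)$. The flat $X=\Fix(u^{-1}w)$ then contains $\Fix(w)$, and it also contains $p_w(1)$. So $(1-w)X$ has dimension $\dim X-(n-k)$ and meets $U$ at $v_w$. General position forces $\dim X=n$, that is, $u=w$.

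Now let $\Theta\subseteq\Omega_k$. Since the points are distinct over $\CC(\eps)$, the image of the evaluation map $\CC[L\times U][\eps]\to\CC[\eps]^\Theta$ is a free $\CC[\eps]$-module of rank $|\Theta|$. Its reduction modulo $\eps$ is $\CC[L\times U]/J(\Theta)$. Hence
\begin{equation}\label{eq:codim}
\dim\CC[L\times U]/J(\Theta)=|\Theta|.
\end{equation}

Since $(p_w(\eps),\eps v_w)\in\Gamma_w$, the polynomial $\eps^{-1}g_i(p,\eps v)$ vanishes at all the moving points. Setting $\eps=0$ gives $\sigma_i\in J(\Omega_k)$. By \eqref{eq:codim} and Propositions \ref{prp:zeros} and \ref{prp:hilb},
\[ |\Omega_k|\le\dim Q=\sum_{|K|=k}\ \prod_{i\in K}e_i.\]
Summed over $k$, both sides give $\prod_i(e_i+1)$. So equality holds for each $k$, and
\begin{equation}\label{eq:J}
J(\Omega_k)=(\sigma_1,\ldots,\sigma_n).
\end{equation}

By \eqref{eq:codim}, $J_{\preceq w}$ has codimension one in $J_{\prec w}$. As $\mathcal P_j$ maps onto $Q$ for large $j$, the minimum in \eqref{eq:def} exists. Now fix $j$ and let $w$ run through $\Omega_k$ in order. The spaces $\mathcal P_j\cap J_{\preceq w}$ descend from $\mathcal P_j$ to $\mathcal P_j\cap J(\Omega_k)$. The dimension drops by one at $w$ if $h(w)\le k+j$, and otherwise it does not drop. Thus
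\[ |\{w\in\Omega_k:h(w)\le k+j\}|=\dim Q_j.\]
By Proposition \ref{prp:hilb}, $\sum_{w\in\Omega_k}q^{h(w)}=q^k\sum_{|K|=k}\prod_{i\in K}[e_i]_q$. This is the coefficient of $t^k$ in the stated product.
\end{proof}

Proposition \ref{prp:ci} now gives the following two results.

\begin{cor}\label{cor:W}
For every finite Coxeter group, and more generally for every finite complex reflection group,
\[ \sum_{w\in W}q^{h(w)}t^{\ell'(w)}=W(q,t).\]
In particular, $h$ is Mahonian on every finite Coxeter group.
\end{cor}

\begin{cor}\label{cor:smooth}
Let $W$ be a Weyl group, let $X_w$ be smooth, and write $\sum_{u\le w}q^{\ell(u)}=\prod_i[e_i+1]_q$. Then the sorting index of $\Omega=[1,w]$ satisfies
\[ \sum_{u\le w}q^{h(u)}t^{\ell'(u)}=\prod_{i=1}^n(1+tq[e_i]_q).\]
In particular, it is equidistributed with length on $[1,w]$.
\end{cor}

\section{Heights and selection sort}\label{sec:comp}

\subsection{Heights}

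Although $h$ is not a sum of heights in general, it does agree with height on the reflections.

\begin{prp}\label{prp:height}
Let $\Omega=W$ be a Weyl group. Suppose that $\prec$ orders the reflections by a linear extension of the root poset, as the standard order does. Then $h(\tau)=\hgt(\alpha)$ for each reflection $\tau$ with positive root $\alpha$.
\end{prp}

\begin{proof}
Let $\Theta$ be an initial segment of the reflections, so that its roots form an order ideal. By \cite[Theorem 1.1]{ABCHT}, the module of polynomial vector fields tangent to the hyperplanes of $\Theta$ is free. Moreover, it has a homogeneous basis $\theta_1,\ldots,\theta_n$ whose degrees $d_i$ form the partition dual to the height distribution:
\[ \sum_i q[d_i]_q=\sum_{\alpha\text{ a root of }\Theta}q^{\hgt(\alpha)}.\]
Put $\sigma_i=(\theta_i(p),v)$, using the invariant bilinear form.

Given $p$, let $X$ be the intersection of the hyperplanes of $\Theta$ through $p$. Any vector of $X$, multiplied by the equations of the other hyperplanes of $\Theta$, is a tangent vector field. So the $\theta_i(p)$ span $X$, and Proposition \ref{prp:hilb} applies to these $\sigma_i$ with $k=1$.

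The points $(p_\tau(0),v_\tau)$, $\tau\in\Theta$, are distinct, so by \eqref{eq:codim} their ideal is $J(\Theta)$. The $\sigma_i$ vanish at these points, and $\dim Q=\sum_id_i=|\Theta|$. Hence $J(\Theta)=(\sigma_1,\ldots,\sigma_n)$. Counting as in the proof of Theorem \ref{thm:main} gives $\sum_{\tau\in\Theta}q^{h(\tau)}=\sum_iq[d_i]_q$. Now compare consecutive initial segments.
\end{proof}

\subsection{The classical types}

We compute $h$ by means of a criterion. Let $I\subseteq\CC[V\times V]$ be the ideal generated by the coordinates of $v$.

\begin{prp}\label{prp:crit}
Let $\Omega$ be a totally ordered complete intersection with exponents $e_1,\ldots,e_n$. Suppose that homogeneous polynomials $G_w$, $w\in\Omega$, satisfy the following:
\begin{itemize}
\item[(i)] $G_w$ vanishes on $\Gamma_u$ for all $u\prec w$, but not on $\Gamma_w$;
\item[(ii)] $G_w\in I^{\ell'(w)}$;
\item[(iii)] $\sum_{w\in\Omega} q^{\deg G_w}t^{\ell'(w)}=\prod_i(1+tq[e_i]_q)$.
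\end{itemize}
Then $h(w)=\deg G_w$, for all $L$ and $U$ in general position.
\end{prp}

\begin{proof}
Let $A=\CC[V\times V]/(g_1,\ldots,g_n)$ and $R=\CC[V\times V]/(\sigma_1,\ldots,\sigma_n)$. Then $R$ maps onto the associated graded ring $\operatorname{gr}_IA$. By Proposition \ref{prp:zeros}, the $\sigma_i$ form a regular sequence. With $q$ marking total degree and $t$ marking degree in $v$, the Hilbert series of $R$ is therefore
\begin{equation}\label{eq:R}
\prod_{i=1}^n\frac{1-tq^{e_i+1}}{(1-q)(1-tq)}=\sum_{w\in\Omega}\frac{q^{\deg G_w}\,t^{\ell'(w)}}{(1-q)^{n-\ell'(w)}(1-tq)^{\ell'(w)}}.
\end{equation}
The equality follows from (iii) on replacing $t$ by $t(1-q)/(1-tq)$.

For each $w$, choose linear forms in $p$ that give coordinates on $\Fix(w)$, and linear forms in $v$ that give coordinates on $\Mov(w)$. Together they are coordinates on $\Gamma_w$. Let $\mu$ run over the monomials in these forms. By (i), the products $G_w\mu$, over all $w$ and $\mu$, are linearly independent in $A$.

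Give $G_w\mu$ the \emph{weight} $\ell'(w)+\deg_v\mu$. By (ii), the products of weight at least $b$ lie in $I^bA$. By \eqref{eq:R}, their number in each total degree is at least the dimension of $I^bA$ in that degree. So they form a basis of $I^bA$, and $R=\operatorname{gr}_IA$. Let $F_w$ be the part of $G_w$ of degree $\ell'(w)$ in $v$. Then the products $F_w\mu$ form a basis of $R$.

By (i), the $G_u\mu$ with $u\succeq w$ span the ideal of $A$ that vanishes on all graphs before $\Gamma_w$. Passing to $\operatorname{gr}_I$, the $F_u\mu$ with $u\succeq w$ span an ideal $R_{\succeq w}$ of $R$. Define $R_{\succ w}$ likewise. For a linear form $\xi$, the polynomial $\xi((1-w)p-v)$ vanishes on $\Gamma_w$, and so does $\xi(v)$ if $\xi$ kills $\Mov(w)$. Multiply these by $G_w$ and take lowest parts in $v$. We find that $R_{\succeq w}/R_{\succ w}$, which is generated by $F_w$, is annihilated by the equations of $\Fix(w)\times\Mov(w)$.

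Now fix $k$ and map this chain of ideals to the quotient $Q$ of $R$. The space $\Fix(w)\times\Mov(w)$ meets $L\times U$ in one reduced point if $\ell'(w)=k$, and misses it otherwise. So the $F_w$ with $w\in\Omega_k$ span $Q$. By \eqref{eq:codim} and \eqref{eq:J}, they form a basis of $Q$.

For $u\succeq w$ in $\Omega_k$, the polynomial $\eps^{-k}G_u(p,\eps v)$ shows that $F_u\in J_{\prec w}$. By \eqref{eq:codim}, these $F_u$ span the image of $J_{\prec w}$ in $Q$. In the same way, those with $u\succ w$ span the image of $J_{\preceq w}$. So $F_w$ lies in $J_{\prec w}$ but not in $J_{\preceq w}$. Since $F_w$ has bidegree $(\deg G_w-k,\,k)$, we get $h(w)\le\deg G_w$. By (iii) and Theorem \ref{thm:main} the two sides are equidistributed, so they are equal.
\end{proof}

\begin{cor}\label{cor:class}
With the sorting order, $h=\sor$ on $S_n$, $h=\sor_B$ on $B_n$, and $h=\sor^*_D$ on $D_n$. On $S_n$ and $B_n$ the sorting order is the standard order for the simple roots $\ee_2-\ee_1,\ldots,\ee_n-\ee_{n-1}$, preceded for $B_n$ by $2\ee_1$.
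\end{cor}

\begin{proof}
Put $y=p-v$, so that $\Gamma_w$ is given by $y=wp$. Fix $w=r_1\cdots r_n$. We build $G_w$ as a product, with one factor for each step of the sort.

Fix $j$. Let $\rho=r_{j+1}\cdots r_n$ and $z=\rho p$, and put $z_{\bar a}=-z_a$. Let $\mathcal C$ be the set of $u\in W$ whose last factors are also $r_{j+1},\ldots,r_n$. On $\Gamma_u$, for $u\in\mathcal C$, we have $y=u^{(j)}z$, and so
\[ y_j=z_{i_j(u)},\qquad y_a=z_a\quad\text{for }a>j.\]
In type D we also have $z_1\cdots z_j=\eta\,y_1\cdots y_j$ there, where $\eta=1$ if step $j$ is even and $\eta=-1$ if it is odd.

For $N\subseteq\{\pm1,\ldots,\pm j\}$, put $\Pi_N=\prod_{a\in N}(y_j-z_a)$. For $u\in\mathcal C$, it vanishes on $\Gamma_u$ exactly when $i_j(u)\in N$. In type D, suppose $N$ contains exactly one of $a$ and $\bar a$ for each $a\le j$. Then the only term of $\Pi_N$ not divisible by $y_j$ is $\pm z_1\cdots z_j$. Replace it by $\pm\eta\,y_1\cdots y_j$ and divide by $y_j$. The result is a polynomial $\Delta_N$ of degree $j-1$, which vanishes on the same $\Gamma_u$, $u\in\mathcal C$, as $\Pi_N$ does.

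Now let $N$ be the set of entries listed before $i_j=i_j(w)$, and let
\[ N_0=\{1,\ldots,j\},\quad N_1=\{1,\ldots,j-1,\bar j\},\quad N_2=\{\bar1,\ldots,\overline{j-1},j\}.\]
In types A and B, and in type D when $i_j>0$, put $\gamma_j=\Pi_N$. In type D when $i_j<0$, define $\gamma_j$ by the table
\[ \begin{array}{c|c|c}
 & i_j\ne\bar j & i_j=\bar j\\ \hline
\text{even step}&\Delta_{N_0}\Pi_{N\setminus N_0}&\Delta_{N_0}\Delta_{N_2}\\
\text{odd step}&\Delta_{N_1}\Pi_{N\setminus N_1}&\Delta_{N_0}
\end{array}\]
In every case, $\deg\gamma_j$ is the cost of step $j$. For $u\in\mathcal C$, the polynomial $\gamma_j$ vanishes on $\Gamma_u$ exactly when $i_j(u)\in N$.

Let $\mathfrak d=(y_1-z_1,\ldots,y_n-z_n)$. Any $\Pi_{N'}$ with $j\in N'$ lies in $\mathfrak d$. When $\eta=1$, the polynomials $\Delta_{N_0}$ and $\Delta_{N_2}$ vanish at $y=z$, so they lie in $\mathfrak d$ too. Hence $\gamma_j\in\mathfrak d^{o_j}$, where $o_j=0$ if $i_j=j$ and $o_j=1$ otherwise, with one exception. In type D with $i_j=\bar j$, we take $o_j=2$ at an even step and $o_j=0$ at an odd step. These are the steps that change the parity. The sort begins and ends in $D_n$, so the two kinds occur equally often. By \eqref{eq:refl}, $\sum_jo_j=\ell'(w)$.

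We next pass from $\mathfrak d$ to $I$. Suppose that $v=0$ and that $y_a=z_a$ for all $a>j$. Then $p-\rho p$ has no nonzero coordinate beyond the $j$th. It is also a combination of the roots of $r_{j+1},\ldots,r_n$, whose last nonzero coordinates are in distinct positions beyond $j$. So $p-\rho p=0$, that is, $y=z$. It follows that, modulo the forms $y_a-z_a$ with $a>j$, each generator of $\mathfrak d$ is a linear form in $v$. We may therefore replace $\gamma_j$ by an element $\gamma_j'\in I^{o_j}$ of the same degree, without changing its restriction to any $\Gamma_u$ with $u\in\mathcal C$.

Put $G_w=\gamma'_1\cdots\gamma'_n$. Condition (ii) of Proposition \ref{prp:crit} holds. No factor vanishes on $\Gamma_w$. If $u\prec w$ and $j$ is largest with $i_j(u)\ne i_j(w)$, then $\gamma'_j$ vanishes on $\Gamma_u$. This gives (i). The degree of $G_w$ is the total cost, so (iii) is \eqref{eq:pet} or Corollary \ref{cor:D}. The first statement follows.

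For the second statement, note that the roots $\ee_j-\ee_i$ are ordered first by $j$, and then by the place of $i$ in \eqref{eq:list}. The roots of the nontrivial $r_j$ span $\Mov(w)$, and their last nonzero coordinates are in distinct positions. So the first positive root in $\Mov(w)$ is that of the first nontrivial $r_j$. By induction, $\tau_1\cdots\tau_k$ is the selection sort factorization, and the two orders agree.
\end{proof}

\section{Final remarks}\label{sec:rem}

The type A sorting index was found independently by Wilson \cite{Wi}, and it is closely related to the B-code of Foata and Han \cite{FH}. Chen, Gong and Guo \cite{CGG} proved Petersen's results bijectively. In type D they paired his index with the word length for a generating set that includes non-reflections. Eu, Lo and Wong \cite{ELW} gave set-valued refinements for colored and even-signed permutations. We do not obtain set-valued refinements here.

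Poznanovi\'c \cite{Po} proved that $(\sor,\ell')$ has generating function $\prod_i(1+tq[b_i-i]_q)$ on the permutations with $w_i\le b_i$, where $b_1\le\cdots\le b_n\le n$ and $b_i\ge i$. These sets are Bruhat intervals of smooth Schubert varieties, with exponents $b_i-i$ (see \cite{GR}). Her formula and the polynomials $G_w$ above show, by Proposition \ref{prp:crit}, that $h=\sor$ on them. So Corollary \ref{cor:smooth} extends that formula to all smooth Schubert varieties in all types.

Several of our tools come from elsewhere. Taking limits of ideals of colliding points is the idea behind least interpolation \cite{dBR} and orbit harmonics \cite{GP}. Triangular families such as $(G_w)$ are standard in equivariant cohomology \cite{GZ}. Up to a change of variables and a monomial factor, $W(q,t)$ is the Solomon--Terao polynomial \cite{ST} of the Coxeter arrangement, and this is what suggested the forms $\sigma_i$.

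Two questions remain. First, in the exceptional types $h$ is computed by linear algebra, and we have no rule like Table \ref{tab:cost} for it. Second, we have not given a type-independent description of the partner $m$ of length in \eqref{eq:goal}. By Corollary \ref{cor:W} there is a bijection $\varphi$ of $W$ with $h\circ\varphi=\ell$, and then $m=\ell'\circ\varphi$ satisfies \eqref{eq:goal}, but this is only formal. Direct descriptions of $m$ are given in \cite{P} for types A and B, and in Corollary \ref{cor:D} for type D.

\begin{thebibliography}{99}

\bibitem{ABCHT} T. Abe, M. Barakat, M. Cuntz, T. Hoge and H. Terao, The freeness of ideal subarrangements of Weyl arrangements, \emph{J. Eur. Math. Soc.} 18 (2016).

\bibitem{AC} E. Akyildiz and J. B. Carrell, A generalization of the Kostant--Macdonald identity, \emph{Proc. Nat. Acad. Sci. U.S.A.} 86 (1989).

\bibitem{BG} H. Barcelo and A. Goupil, Non-broken circuits of reflection groups and factorization in $D_n$, \emph{Israel J. Math.} 91 (1995).

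\bibitem{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter Groups}, Springer, 2005.

\bibitem{dBR} C. de Boor and A. Ron, On multivariate polynomial interpolation, \emph{Constr. Approx.} 6 (1990).

\bibitem{BC} M. Brion and J. B. Carrell, The equivariant cohomology ring of regular varieties, \emph{Michigan Math. J.} 52 (2004).

\bibitem{C} R. W. Carter, Conjugacy classes in the Weyl group, \emph{Compositio Math.} 25 (1972).

\bibitem{CGG} W. Y. C. Chen, G. Z. Gong and J. J. F. Guo, The sorting index and permutation codes, \emph{Adv. in Appl. Math.} 50 (2013).

\bibitem{E} D. Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Springer, 1995.

\bibitem{ELW} S.-P. Eu, Y.-H. Lo and T.-L. Wong, The sorting index on colored permutations and even-signed permutations, arXiv:1409.8093.

\bibitem{FH} D. Foata and G.-N. Han, New permutation coding and equidistribution of set-valued statistics, \emph{Theoret. Comput. Sci.} 410 (2009).

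\bibitem{GP} A. M. Garsia and C. Procesi, On certain graded $S_n$-modules and the $q$-Kostka polynomials, \emph{Adv. Math.} 94 (1992).

\bibitem{GR} V. Gasharov and V. Reiner, Cohomology of smooth Schubert varieties in partial flag manifolds, \emph{J. London Math. Soc.} 66 (2002).

\bibitem{GM} M. Goresky and R. MacPherson, On the spectrum of the equivariant cohomology ring, \emph{Canad. J. Math.} 62 (2010).

\bibitem{GZ} V. Guillemin and C. Zara, The existence of generating families for the cohomology ring of a graph, \emph{Adv. Math.} 174 (2003).

\bibitem{H} J. E. Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.

\bibitem{P} T. K. Petersen, The sorting index, \emph{Adv. in Appl. Math.} 47 (2011); arXiv:1007.1207.

\bibitem{Po} S. Poznanovi\'c, Cycles and sorting index for matchings and restricted permutations, arXiv:1206.1301.

\bibitem{ST} L. Solomon and H. Terao, A formula for the characteristic polynomial of an arrangement, \emph{Adv. Math.} 64 (1987).

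\bibitem{Wi} M. C. Wilson, An interesting new Mahonian permutation statistic, \emph{Electron. J. Combin.} 17 (2010).

\end{thebibliography}

\end{document}
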